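# A matched filter theorem for detection of peaks of unknown shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peaks in a noisy field are commonly found by smoothing the data and testing the local maxima. The best kernel depends on the shape of the peaks, which is rarely known. We find the best power that any method can achieve without this knowledge. Suppose that $J$ separated peaks, with signal-to-noise ratio $a$ and shapes in a compact class, lie in a region of volume $m$ in stationary Gaussian noise. As $m/J\to\infty$, the minimax power at a slowly vanishing false discovery rate is
$$\Phi\Big(\frac a2-\frac{C(a)+\log(m/J)}{a}\Big)+o(1),$$
where $C(a)$ is the Shannon capacity of the class. This power is attained by testing the local maxima of a likelihood ratio field, with error control in finite samples. Not knowing the shape is asymptotically free exactly when the covering numbers of the class satisfy $\varepsilon^2\log N(\varepsilon)\to0$. For the class of all bounded unimodal peaks it is free in dimensions one and two, costs a constant number of standard deviations in dimension three, and costs an unbounded number in higher dimensions. In white noise, we also show how to match an oracle that knows the distribution of the shapes.

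## 1. Introduction

A peak detector needs a filter and a threshold. Multiple testing explains how to choose the threshold. For the filter, the guiding principle is the matched filter theorem, which concerns one signal of known shape at a known place. In applications there are many peaks, their places are unknown, and their shapes differ. This paper asks how much power is then available, and which filter attains it.

Schwartzman, Gavrilov and Adler (2011) introduced smoothing and testing of maxima (STEM) for unimodal peaks in one dimension. They proved asymptotic control of the family-wise error rate (FWER) and the false discovery rate (FDR), and consistency for strong signals. They argued informally that the kernel should match the peaks, and left adaptation to unequal widths open. Cheng and Schwartzman (2017) extended STEM to higher dimensions. For known templates with unknown rotations, Mor Waknin and Shkolnisky (2026) showed that a squared signal-to-noise ratio (SNR) of logarithmic order suffices and is in general necessary. These results do not identify the optimal power.

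Optimality theory is available in related problems. For detecting a single cluster, the leading term of the threshold is known for many families of shapes [Arias-Castro, Donoho and Huo (2005), Arias-Castro, Candès and Durand (2011)]. Exact power curves are known for rectangles [Sharpnack and Arias-Castro (2016)] and for menus of blocks [Zheng and Wang (2026)]. The closest result to ours is that of Abraham, Castillo and Roquain (2024). For $J$ signals among $m$ independent normal means, they showed that the minimax power is $\Phi(a-\sqrt{2\log(m/J)})+o(1)$. In that model a signal has no shape.

We obtain the exact power for every compact class of shapes, parametric or not, in any dimension and in correlated noise. The class enters through a single function, its capacity $C(a)$. The optimal procedure keeps the four steps of STEM:

1. *Filtering*: average the likelihood ratios of all the matched filters.
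2. *Candidate peaks*: find the local maxima of the resulting field.
3. *$p$-values*: take the reciprocals of their heights.
4. *Multiple testing*: apply the Bonferroni or Benjamini–Hochberg (BH) procedure.

We then compute the order of the capacity of all bounded unimodal shapes. Dimension three, the dimension of brain imaging, turns out to be critical.

Several ingredients are borrowed. Average likelihood ratios were studied in scan problems by Chan and Walther (2013). Our mixture is the worst-case growth-optimal e-value of Grünwald, de Heide and Koolen (2024). Error control follows the argument of Wang and Ramdas (2022), which Gablenz and Sabatti (2025) applied to localization. Coding redundancy appears as the cost of a parametric composite hypothesis in Clarke and Barron (1990). What allows arbitrary classes here is a dimension-free variance bound, which we derive from a convexity theorem of Chen (2023). The entropy bound for unimodal functions builds on the dilation idea of Bronshtein (1976) and the adaptive partitions of Birman and Solomjak (1967).

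## 2. Theory

### 2.1. The model

We observe $y=\mu+z$ on $\mathbb R^d$. The noise $z$ is a zero-mean stationary Gaussian field, possibly generalized. Its spectral density $f$ is known, bounded and almost everywhere positive, with $f=1$ for white noise. Let $K$ be the covariance operator, which multiplies Fourier transforms by $f$. The matched filter SNR of a signal $g$ is $\|g\|$, where
$$\|g\|^2=(2\pi)^{-d}\int|\hat g|^2/f .$$
Let $\mathbb H$ be the Hilbert space with this norm. The filter outputs $Y(Kw)=\int wy$ extend by continuity to
$$Y(g)=\langle\mu,g\rangle+Z(g),\qquad g\in\mathbb H,$$
where $Z$ is centered Gaussian with covariance $\langle\cdot,\cdot\rangle$. Write $Y_t(g)=Y(g(\cdot-t))$.

The *shape class* $H$ is a compact subset of the unit sphere of $\mathbb H$ whose members vanish outside $[-1,1]^d$. The *sites* are the $m=L^d$ points of $\{1,\dots,L\}^d$. Distances between locations are in the maximum norm. For an integer $r\ge1$, the *window* of $t$ is $W_t=t+[-r,r]^d$. The signal is
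$$\mu=\sum_{j=1}^J a_j\,h_j(\cdot-t_j),\qquad a_j>0,\quad h_j\in H, \tag{2.1}$$
where the $t_j$ are sites at mutual distance at least $4r+5$. A peak centered between sites is covered by including its shift in its shape. For given $a_1,\dots,a_J$, let $\mathcal M$ be the set of all signals (2.1).

Let $h^r$ be the projection of $h$ on the closure of $\{Kw: w=0\text{ outside }W_0\}$. Then $Y_t(h^r)$ uses only the data in $W_t$. The energy lost in this way is at most
$$\epsilon_r=\sup_{h\in H}\|h-h^r\|^2 .$$

**Example 1 (Noise).** In white noise $\epsilon_1=0$. If $1/f$ is a polynomial, as for continuous autoregressions, then $\epsilon_2=0$, because a mollification of $h$ equals $Kw$ with $w$ of the same support. If $f$ is Lipschitz and bounded away from zero, then $\epsilon_r=O(r^{-2})$. Indeed, the transform $\hat h/f$ of $w=K^{-1}h$ has its gradient bounded in $L^2$, so $\int_{W_0^c}w^2=O(r^{-2})$.

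**Example 2 (Unimodal peaks).** Let $\mathcal U_M$ be the set of all $h$ that vanish outside $[-1,1]^d$, have convex upper level sets, and satisfy $0\le h\le M$ and $\|h\|=1$. No smoothness or symmetry is required, and the widths may differ.

### 2.2. Capacity

Let $P_x$ be the law of the data when $\mu=x$. For a distribution $\nu$ on a compact subset of $\mathbb H$, let $P_\nu=\int P_g\,\nu(dg)$ and
$$\Lambda_\nu(t)=\int\exp\{Y_t(g)-\|g\|^2/2\}\,\nu(dg).$$
Thus $\Lambda_\nu:=\Lambda_\nu(0)$ equals $dP_\nu/dP_0$. For a prior $\pi$ on $H$, write $a\pi$ for the law of $ah$ when $h\sim\pi$. The *capacity* of $H$ at SNR $a$ is
$$C(a)=\max_\pi\int \mathrm{KL}(P_{ah}\,\|\,P_{a\pi})\,\pi(dh). \tag{2.2}$$
It is the largest amount of information that one noisy peak can carry about its own shape. Let $\pi_a$ be a maximizer, and let $N(\varepsilon)$ be the least number of balls of radius $\varepsilon$ that cover $H$.

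### 2.3. The algorithm

**Algorithm 3.**

1. *Filtering*: let $\nu_n$ be the law of $\sqrt n\,h^r$ when $h\sim\pi_{\sqrt n}$. At each site compute
$$\Lambda(t)=\sum_{n\ge1}\frac{\Lambda_{\nu_n}(t)}{n(n+1)} .$$
2. *Candidate peaks*: visit the sites in decreasing order of $\Lambda$. Keep a site unless it is within distance $2r+2$ of a site already kept.
3. *$p$-values*: give each candidate the value $p(t)=1/\Lambda(t)$.
4. *Multiple testing*: for Bonferroni, report the candidates with $p(t)\le\alpha/m$. For BH, find the largest $k$ such that $k$ candidates have $p(t)\le k\alpha/m$, and report them.

The algorithm uses neither $J$ nor the $a_j$.

### 2.4. Error definitions

A *detector* is any rule, possibly randomized, that reports a finite set of points at mutual distance at least 1. A point $t$ is *null* if $\mu=0$ almost everywhere on $W_t$. Let $R$ be the number of reported points and $V$ the number of those that are null. Set
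$$\mathrm{FDP}=V/(R\vee1),\qquad \mathrm{FDR}=\mathrm E(\mathrm{FDP}),\qquad \mathrm{FWER}=\mathrm P(V\ge1).$$
A peak is *detected* if its support overlaps the window of a reported point in a set of positive measure. $\mathrm{Power}$ is the expected fraction of peaks detected. By step (2), Algorithm 3 never reports two points for the same peak.

In the terms of STEM, a true positive must lie in the smoothed signal region of a kernel with half-width $r$. Requiring it to lie in the support itself would only increase errors and reduce power, so our impossibility results also apply to that definition.

### 2.5. Strong control of FWER and FDR

**Theorem 4.** *For every $L$ and every $\mu\in\mathbb H$, whether or not of the form (2.1), Algorithm 3 has $\mathrm{FWER}\le\alpha$ with Bonferroni and $\mathrm{FDR}\le\alpha$ with BH.*

The proof is given in Section 4.2.

### 2.6. Power

Put $\lambda=\log(m/J)$ in statements about FDR and BH, and $\lambda=\log m$ in statements about FWER and Bonferroni. The quantities $J$, $r$, $\alpha$ and $a_j$ may depend on $L$. Define the conditions:

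- **(C1)** The model of Section 2.1 holds with $f$ and $H$ fixed, and $2J(4r+5)^d\le m$.
- **(C2)** $\lambda\to\infty$, $\ \log r+\log(1/\alpha)=o(\sqrt\lambda)$ and $\epsilon_r\sqrt\lambda\to0$.

In the three cases of Example 1 one can take $r=1$, $r=2$ and $r=\lceil\sqrt\lambda\rceil$. There is no condition on signal strength, and all $o(1)$ terms below are uniform in the $a_j$. Set
$$\Psi(a)=\Phi\Big(\frac a2-\frac{C(a)+\lambda}{a}\Big),\qquad \bar\Psi=\frac1J\sum_{j=1}^J\Psi(a_j). \tag{2.3}$$

**Theorem 5.** *Under (C1) and (C2), both versions of Algorithm 3 satisfy*
$$\inf_{\mu\in\mathcal M}\mathrm{Power}\ge\bar\Psi-o(1).$$

**Theorem 6.** *Assume (C1) and (C2), and take any detector, even one that knows $J$ and the $a_j$. With $\lambda=\log(m/J)$, some $\mu\in\mathcal M$ satisfies*
$$\mathrm{Power}\le\bar\Psi+\mathrm P\Big(\mathrm{FDP}>\frac{\lambda}{\lambda+1}\Big)+o(1).$$
*With $\lambda=\log m$, some $\mu\in\mathcal M$ satisfies $\mathrm{Power}\le\bar\Psi+\mathrm{FWER}+o(1)$.*

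The proofs are given in Sections 4.2 and 4.3. The probability in the first bound is needed, since a detector may report points everywhere with probability $\alpha$. The theorem says that worst-case power above $\bar\Psi$ comes only from outcomes in which nearly all discoveries are false. That probability is at most $(1+1/\lambda)\mathrm{FDR}$, which gives the following.

**Corollary 7 (Matched filter theorem).** *Under (C1) and (C2),*
$$\inf_{\text{detectors}}\ \sup_{\mu\in\mathcal M}\ (\mathrm{FDR}+1-\mathrm{Power})=1-\bar\Psi+o(1),$$
*and Algorithm 3 attains this value when $\alpha\to0$. The same holds for FWER.*

Thus an unknown shape has the same effect as multiplying the search volume by $e^{C(a)}$.

The class need not be known exactly. Given countably many classes, such as $\mathcal U_1,\mathcal U_2,\dots$, average their fields $\Lambda$ with fixed positive weights. This lowers each $\log\Lambda$ by at most a constant. The proofs of Theorems 4 and 5 then apply to every class in the list that satisfies (C2).

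### 2.7. The price of not knowing the kernel

If $H$ has one element, then $C=0$ and $\Psi(a)=\Phi(a-\sqrt{2\lambda})+o(1)$. We call this the *matched filter power*.

**Theorem 8.** *As $\lambda\to\infty$, $\Psi(a)$ equals the matched filter power up to $o(1)$, uniformly in $a$, if and only if $\varepsilon^2\log N(\varepsilon)\to0$ as $\varepsilon\to0$.*

**Theorem 9.** *Suppose that $f$ is bounded away from zero and that $M$ exceeds a constant depending on $d$ and $f$. Then $\mathcal U_M$ is compact. As $a\to\infty$, its capacity satisfies*
$$C(a)\asymp a^\gamma,\qquad \gamma=\max\Big\{\frac{2(d+1)}{d+5},\ \frac{2(d-1)}{d+1}\Big\},$$
*and $\log N(\varepsilon)=O(\varepsilon^{-2\gamma/(2-\gamma)})$. Consequently there are constants $0<c_1<c_2$ such that:*

1. *For $d=1$ or $2$, $\ \Psi(a)=\Phi(a-\sqrt{2\lambda})+o(1)$.*
2. *For $d=3$, $\ \Phi(a-\sqrt{2\lambda}-c_2)-o(1)\le\Psi(a)\le\Phi(a-\sqrt{2\lambda}-c_1)+o(1)$.*
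3. *For $d\ge4$, put $\Delta=\lambda^{(d-3)/(2d+2)}$. Then $\Psi(a)\to0$ if $a\le\sqrt{2\lambda}+c_1\Delta$, and $\Psi(a)\to1$ if $a\ge\sqrt{2\lambda}+c_2\Delta$.*

The proofs are given in Section 4.4. For $d=1,2,3$ the exponent $\gamma$ is $2/3$, $6/7$ and $1$. Part (2) requires the exact order of $C(a)$, since an extra logarithmic factor would leave open whether the loss is bounded.

### 2.8. Automatic kernel selection

In one and two dimensions the priors $\pi_a$ can be avoided. It suffices to choose the best-fitting unimodal kernel at each site and to calibrate the result under the null.

**Proposition 10.** *Suppose that $\int_0^1\sqrt{\log N(\varepsilon)}\,d\varepsilon<\infty$, as holds for $\mathcal U_M$ in Theorem 9 when $d\le2$. Let $q(t)$ be the null probability that $\max_{h\in H}Y_t(h^r)$ is at least its observed value. Replace $\Lambda(t)$ by $2/[q(t)\{2-\log q(t)\}^2]$. Then Theorem 4 holds, and under (C1) and (C2) the power is at least $J^{-1}\sum_j\Phi(a_j-\sqrt{2\lambda})-o(1)$.*

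This route is closed in three dimensions, where white noise is almost surely unbounded over the convex subsets of a cube [Dudley (1979)].

The bound of Theorem 6 comes from signals whose peaks have many different shapes. When the shapes are less varied, one can do better by learning them. For a distribution $G$ on $H$, put
$$\Psi_G(a)=\int\Phi\Big(\frac a2-\frac{\mathrm{KL}(P_{ah}\|P_{aG})+\lambda}{a}\Big)G(dh).$$
Schwartzman, Gavrilov and Adler (2011) found by simulation that choosing the bandwidth with the most discoveries inflates the error. The next theorem is proved with a corrected version of that rule, applied to priors.

**Theorem 11.** *Let the noise be white, $r=1$, and $\log N(\varepsilon)=o(\varepsilon^{-4})$, as holds for $\mathcal U_M$ when $d\le4$. There is a detector, depending only on $H$, $L$ and $\alpha$, with $\mathrm{FDR}\le2\alpha$ for every $\mu\in\mathbb H$ and the following property. Assume (C1), (C2), $\alpha\to0$, all $a_j=a$, and $J\ge m^\beta$ for a fixed $\beta>0$. Then, uniformly over $\mu\in\mathcal M$,*
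$$\mathrm{Power}\ge\Psi_G(a)-o(1),$$
*where $G$ is the empirical distribution of $h_1,\dots,h_J$.*

*Conversely, let the shapes be drawn independently from any $G$, and the positions as in Section 4.3. Then every detector, even one that knows $G$, has average $\mathrm{Power}-\mathrm{FDR}$ at most $\Psi_G(a)+o(1)$.*

The proofs are given in Section 4.5. For example, suppose that the peaks are translates of a few unknown unimodal templates. These translates have polynomial covering numbers, so the divergences in $\Psi_G$ average $O(\log a)$. The matched filter power is then attained even in three dimensions, with no training set.

## 3. Discussion

Formula (2.3) separates three effects. The noise correlation determines the SNR $a$, the search determines $\lambda$, and ignorance of the shape determines $C(a)$. Local maxima lose nothing as candidate peaks, provided the field is suitably chosen.

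The noise is assumed to be Gaussian with known covariance, and the power results require separated peaks with $J/m\to0$. Discoveries are localized to a window, not to the exact support. The priors $\pi_a$ are not explicit, and we have not studied computation or the accuracy of the asymptotics at moderate sizes. In three dimensions we do not know whether $C(a)/a$ converges. Its limit would be the exact number of standard deviations lost.

## 4. Technical details

### 4.1. Supporting results

**Lemma 12.** *Let $x\in\mathbb H$, let $\nu$ have compact support, and put $\kappa=\mathrm{KL}(P_x\|P_\nu)$. Under $P_x$,*
$$\log\Lambda_\nu=\|x\|^2/2+Z(x)-\kappa+\xi,\qquad \mathrm E\xi=0,\quad \mathrm E\xi^2\le2\kappa .$$

*Proof.* We have $\log\Lambda_\nu=\|x\|^2/2+Z(x)+X$, where
$$X=\log\int\exp\{Z(g-x)-\|g-x\|^2/2\}\,\nu(dg)=\log\frac{dP_\nu}{dP_x}.$$
Hence $\mathrm EX=-\kappa$ and $\mathrm Ee^X=1$.

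If $\nu$ has finite support, $X$ is a convex Lipschitz function of a standard Gaussian vector. For such $X$, Theorem 1 of Chen (2023) states that $\psi(s)=s^{-1}\log\mathrm Ee^{sX}$, with $\psi(0)=\mathrm EX$, is convex on $\mathbb R$. Since $\psi'(0)=\operatorname{var}(X)/2$, we get
$$0=\psi(1)\ge-\kappa+\operatorname{var}(X)/2 .$$

In general, take finitely supported $\nu_i\to\nu$ weakly on the same compact set. We use the identity
$$\mathrm E_0(\Lambda_\nu-\Lambda_{\nu'})^2=\iint e^{\langle g,g'\rangle}\,(\nu-\nu')(dg)\,(\nu-\nu')(dg'). \tag{4.1}$$
Applied after a shift by $x$, it gives $X_i\to X$ in probability. We have $\mathrm Ee^{X_i}=1$, and by Jensen's inequality $X_i$ is bounded below by a Gaussian variable with bounded mean and variance. So the fourth moments of $X_i$ are bounded, and the means and variances converge. ∎

The next lemma collects standard facts; see Kemperman (1974) and Mourtada (2023).

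**Lemma 13.**

1. *The maximum in (2.2) is attained. Moreover, $\mathrm{KL}(P_{ah}\|P_{a\pi_a})\le C(a)$ for all $h\in H$, with equality $\pi_a$-almost everywhere.*
2. *$C$ is nondecreasing, $C(a)\le a^2/2$, and $C(a)\le\log N(\varepsilon)+a^2\varepsilon^2/2$. In particular, $C(a)=o(a^2)$.*
3. *If $H$ contains $N\ge2$ points at mutual distance at least $\varepsilon$, and $a\ge4\sqrt{\log N}/\varepsilon$, then $C(a)\ge\frac12\log N-\log2$.*

*Proof.* (1) The integral in (2.2) equals $a^2/2-\mathrm E_0(\Lambda_{a\pi}\log\Lambda_{a\pi})$. By (4.1) it is weakly continuous in $\pi$, so a maximizer exists. Differentiating along $(1-s)\pi_a+s\delta_h$ at $s=0$ gives
$$\mathrm E_0\{(\Lambda_{ah}-\Lambda_{a\pi_a})\log\Lambda_{a\pi_a}\}\ge0,$$
which is the stated inequality. Its $\pi_a$-average is an equality.

(2) Monotonicity follows by adding independent noise. The integral in (2.2) can only increase when $P_{a\pi}$ is replaced by another law. Use $P_0$, or the uniform mixture over the centers of a cover, scaled by $a$.

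(3) The nearest-point rule identifies the shape with error probability at most $Ne^{-a^2\varepsilon^2/8}\le1/2$. Apply Fano's inequality. ∎

Part (1) shows that $\Psi_{\pi_a}(a)=\Psi(a)$.

**Lemma 14.** *Assume (C1) and (C2), and let $\lambda'=\lambda+o(\sqrt\lambda)$. Uniformly in $a>0$, $\pi$ and $h\in H$:*

1. *$P_{a\pi}(\log\Lambda_{a\pi}\ge\lambda')=\Psi_\pi(a)+o(1)$.*
2. *If $\mu=ah(\cdot-t)$ on $W_t$, then $\mathrm P(\log\Lambda(t)\ge\lambda')\ge\Psi(a)-o(1)$. This probability tends to one if $a\ge2\sqrt\lambda$.*

*Proof.* (1) Given $h\sim\pi$, Lemma 12 gives
$$\log\Lambda_{a\pi}=a^2/2-\mathrm{KL}(P_{ah}\|P_{a\pi})+aZ(h)+\xi .$$
Averaged over $h$, $\mathrm E\xi^2\le2C(a)$. If $a\ge\sqrt\lambda$, then $\xi/a\to0$ in probability and $(\lambda'-\lambda)/a\to0$, which proves the claim. If $a<\sqrt\lambda$, then $\Psi_\pi(a)\le\Phi(-\sqrt\lambda/2)$, and the left side is $O(1/\lambda)$ by Chebyshev's inequality.

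(2) We may assume $a\ge\sqrt\lambda$, since otherwise $\Psi(a)\to0$. Let $n=\lfloor a^2\rfloor$, $b=\sqrt n$ and $\nu=b\pi_b$. The expectation of $\log\Lambda_\nu$ under $P_x$ is $b$-Lipschitz in $x$. At $x=bh$ it is at least $b^2/2-C(b)$, by Lemma 13(1). Therefore
$$\mathrm{KL}(P_{ah}\|P_\nu)\le\frac{a^2-b^2}{2}+b(a-b)+C(b)\le C(a)+1 .$$
Projecting the data cannot increase a divergence, so the same bound holds for $\mathrm{KL}(P_{ah^r}\|P_{\nu_n})$. Apply Lemma 12 with $x=ah^r$, noting that $\|h^r\|^2\ge1-\epsilon_r$. Keeping only the $n$th term of $\Lambda(t)$, we obtain
$$\frac{\log\Lambda(t)-\lambda'}{a}\ge\frac a2-\frac{C(a)+\lambda}{a}-\frac{a\epsilon_r}{2}+\zeta+o_{\mathrm P}(1),$$
where $\zeta$ is standard normal. If $a\le2\sqrt\lambda$, then $a\epsilon_r\to0$. If $a\ge2\sqrt\lambda$, the deterministic part is at least $a(1/4-o(1))$, which tends to infinity. ∎

### 4.2. Error control and power

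*Proof of Theorem 4.* At a null site, $\mathrm E\Lambda(t)=1$. Markov's inequality gives the Bonferroni claim. Under BH, every reported site has $1/R\le\alpha\Lambda(t)/m$. Hence
$$\mathrm{FDP}\le\frac\alpha m\sum_{t\text{ null}}\Lambda(t),$$
and we take expectations. ∎

*Proof of Theorem 5.* Let $u=m/\alpha$ for Bonferroni and $u=m\lambda/(\alpha J)$ for BH. In both cases $\log u=\lambda+o(\sqrt\lambda)$.

Let $E_j$ be the event that $\Lambda(t_j)\ge u$ and that $\Lambda(t)<u$ at all null sites within distance $2r+2$ of $t_j$. By Lemma 14(2) and Markov's inequality,
$$\mathrm P(E_j)\ge\Psi(a_j)-o(1)-(4r+5)^d/u=\Psi(a_j)-o(1).$$

Step (2) always produces a candidate within distance $2r+2$ of $t_j$ whose value is at least $\Lambda(t_j)$. On $E_j$ this candidate is not null. By separation, its window overlaps peak $j$ and no other, and different peaks give different candidates.

Let $N^*$ be the number of events $E_j$ that occur. Bonferroni reports all $N^*$ candidates. BH reports them all if $N^*\ge J/\lambda$, because then $1/u\le N^*\alpha/m$. In every case the fraction of peaks detected is at least $N^*/J-1/\lambda$. Take expectations. ∎

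### 4.3. The converse

*Proof of Theorem 6.* Let $\Gamma$ be a grid of sites with spacing $4r+5$ and
$$|\Gamma|\ge m/(4r+5)^d\ge2J .$$
Draw $t_1,\dots,t_J$ from $\Gamma$ uniformly without replacement, and draw $h_j\sim\pi_{a_j}$ independently.

Call $t\in\Gamma$ *marked* if a reported point lies within distance $r+1$ of it. The center of a detected peak is marked. Each marked site that is not a center accounts for a different false positive.

Fix $j$ and $v\ge0$, and condition on all the other peaks. Then $t_j$ is uniform on the set $\Gamma_j$ of the remaining sites, and $|\Gamma_j|\ge|\Gamma|/2$. Let $\chi_t$ indicate that $t$ is marked and that at most $v+1$ sites of $\Gamma_j$ are marked. For all data,
$$\sum_{t\in\Gamma_j}\chi_t\le v+1 .$$
If peak $j$ is detected and $V\le v$, then $\chi_{t_j}=1$.

Let $Q$ be the law of the data when only the other peaks are present. Let $\ell_t$ be the density, with respect to $Q$, of the data given $t_j=t$. Write $a=a_j$. By stationarity, the law of $\ell_t$ given $t_j=t$ is the law of $\Lambda_{a\pi_a}$ under $P_{a\pi_a}$. Splitting according to whether $\log\ell_t\ge\lambda'$ gives
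$$\mathrm P(\chi_{t_j}=1)=\frac1{|\Gamma_j|}\sum_{t\in\Gamma_j}\mathrm E_Q(\ell_t\chi_t)\le P_{a\pi_a}(\log\Lambda_{a\pi_a}\ge\lambda')+\frac{e^{\lambda'}(v+1)}{|\Gamma_j|}.$$

Choose $e^{\lambda'}=|\Gamma_j|/\{(v+1)\lambda\}$. Take $v=0$ for FWER and $v=(2r+3)^dJ\lambda$ for FDR. In both cases $\lambda'=\lambda+o(\sqrt\lambda)$, so Lemma 14(1) bounds the right side by $\Psi(a_j)+o(1)$.

It follows that the prior average of $\mathrm{Power}-\mathrm P(V>v)$ is at most $\bar\Psi+o(1)$. Some $\mu\in\mathcal M$ satisfies the same bound. This proves the FWER claim. Finally, at most $(2r+3)^dJ$ reported points can be nonnull. So in the FDR case, $V>v$ implies $\mathrm{FDP}>\lambda/(\lambda+1)$. ∎

### 4.4. The price of not knowing the kernel

*Proof of Theorem 8.* Write $s=\sqrt{2\lambda}$. Since $a/2-\lambda/a=(a-s)(a+s)/(2a)$, for each fixed $c$ we have
$$\Phi(a/2-\lambda/a-c)=\Phi(a-s-c)+o(1) \tag{4.2}$$
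uniformly in $a$. So the matched filter power is attained if $C(a)=o(a)$. If instead $C(a)\ge ca$ along an unbounded sequence, then $\lambda=a^2/2$ gives $\Psi(a)\le\Phi(-c)<1/2$, and it is not attained.

If $\varepsilon^2\log N(\varepsilon)\to0$, apply Lemma 13(2) with $\varepsilon=\eta/\sqrt a$. This gives $C(a)\le o(a)+a\eta^2/2$ for every $\eta>0$. Otherwise, for some $c>0$ and arbitrarily small $\varepsilon$, the class contains $\lfloor e^{c/\varepsilon^2}\rfloor$ points at mutual distance at least $\varepsilon$. Lemma 13(3) with $a=4\sqrt c/\varepsilon^2$ then shows that $C(a)/a\not\to0$. ∎

In the next lemma, $|\cdot|$ denotes Euclidean length or volume, $B$ is the Euclidean unit ball, and constants depend only on $d$.

**Lemma 15.** *Let $\mathcal Q$ be the set of functions $g:\mathbb R^d\to[0,1]$ that vanish outside $B$ and have convex upper level sets. For $0<\tau\le1$, $\mathcal Q$ is a union of at most $\exp(c\tau^{-\gamma})$ sets of $L^2$ diameter at most $c\tau^{1-\gamma/2}$.*

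*Proof.* (1) *Dilation.* Let $A_s$ be the closure of $\{g>s\}$, so that $g=\int_0^11_{A_s}\,ds$ almost everywhere. Put $\rho=4d+2$ and $g^+=\int_0^11_{A_s+\rho B}\,ds$. We claim that
$$\|g-g'\|_2\le\|g^+-g'^+\|_2. \tag{4.3}$$
For nested families of sets,
$$\int(g-g')_+^2=2\iint_{s'<s}|A_s\setminus A'_{s'}|\,ds'\,ds .$$
It therefore suffices to show $|A\setminus A'|\le|(A+\rho B)\setminus(A'+\rho B)|$ for compact convex $A$ and $A'$. This is clear if $A'$ is empty. Otherwise, the map $x\mapsto x+\rho\nabla\operatorname{dist}(x,A')$ sends the first set into the second. It does not decrease distances, because the gradient of a convex function is monotone. So it does not decrease volume, and (4.3) follows.

(2) *Leaves.* Finitely many orthogonal images of
$$D=[-\tfrac12,\tfrac12]^{d-1}\times[0,\rho+1]$$
cover the support of $g^+$. By (4.3) it suffices to cover the restrictions of the functions $g^+$ to $D$.

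Write points as $(u,v)$, and let $\Omega=[-2,2]^{d-1}$. If $A_s$ is nonempty, the upper boundary of $A_s+\rho B$ over $\Omega$ is
$$\varphi_s(u)=\max_{(u',v')\in A_s}\big\{v'+\sqrt{\rho^2-|u-u'|^2}\big\},$$
and its lower boundary is negative. The function $\varphi_s$ is concave. Since $|u-u'|\le\rho/2$, the function $\varphi_s+|u|^2/2$ is a maximum of convex functions and hence convex. So $\varphi_s$ belongs to the compact convex set $\mathcal F$ of functions $\Omega\to[0,\rho+1]$ with 1-Lipschitz gradient. On $D$, $g^+$ equals
$$F(u,v)=|\{s:A_s\ne\emptyset,\ \varphi_s(u)\ge v\}| .$$

The $\varphi_s$ and the constants $0$ and $\rho+1$ are totally ordered. Extend them to a maximal totally ordered subset of $\mathcal F$, whose members we call *leaves*. This subset is closed. Every point of $D$ lies on a leaf. Otherwise, a convex combination of the nearest leaves below and above the point could be added.

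Let $Q\subset[-\frac12,\frac12]^{d-1}$ be a cube of side $\sqrt\delta$. We shall use the following fact.

> **(H)** If two leaves differ by at most $b\delta$ at one point of $Q$, then throughout $Q$ they differ by at most $c_b\delta$, and their gradients differ by at most $c_b\sqrt\delta$.

Indeed, their difference $\psi\ge0$ satisfies $0\le\psi(u)+\nabla\psi(u)\cdot w+|w|^2$ for $|w|\le1$. Taking $|w|=\sqrt\delta$ gives $|\nabla\psi(u)|\le(b+1)\sqrt\delta$ at the given point. Taylor's formula then gives (H).

(3) *Slabs.* For $j\ge0$, put $\delta_j=4^{-j}$ and $q_j=\tau\delta_j^{-(d+1)/4}$. Take a dyadic subcube $Q$ of $[-\frac12,\frac12]^{d-1}$ with side $2^{-j}$ and center $u_Q$, and an integer $0\le n\le(\rho+1)/\delta_j$. Choose a leaf through $(u_Q,n\delta_j)$, and round its gradient there to $\theta\in2^{-j}\mathbb Z^{d-1}$. Define the *slab* of generation $j$ with label $(Q,n,\theta)$ as
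$$T=\{(u,v):u\in Q,\ |v-n\delta_j-\theta\cdot(u-u_Q)|\le c_0\delta_j\}.$$
Note that $q_j^2|T|\asymp\tau^2$. For $c_0$ large enough, (H) gives four properties.

- **(a)** The slabs over $Q$ cover $Q\times[0,\rho+1]$.
- **(b)** A leaf that meets $T$ stays within $c\delta_j$ of the leaf of $T$ on all of $Q$.
- **(c)** At any $u\in Q$, an interval of length $\delta_j$ contains the heights of the leaves of at most $c$ slabs over $Q$.
- **(d)** Call a slab of generation $j+1$ a *child* of $T$ if it lies over a subcube of $Q$ and meets $T$. The label of $T$ determines a list of at most $c$ possible labels for its children. There are at most $c$ possible labels in generation 0.

Let $\omega(T)$ be the measure of the set of $s$ for which the graph of $\varphi_s$ meets $T$. The oscillation of $F$ on $T$ is at most $\omega(T)$. Call $T$ *rough* if $\omega(T)>q_j$, and set
$$S_j=\sum_{T\text{ rough, of generation }j}\{\omega(T)/q_j\}^{1/2},\qquad S=\sum_jS_j .$$
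No slab is rough once $q_j\ge1$.

(4) *A code.* List all slabs of generation 0 and, recursively, the children of every listed rough slab. For each listed slab, record once its label, whether it is rough, and the integer $\lfloor F(u_Q,n\delta_j)/q_j\rfloor$. By (d), there are $O(1+S)$ listed slabs.

Generation 0 takes $O(1+\log(1/\tau))$ bits. For a child $T'$ of $T$, the integer of $T$ predicts that of $T'$ to within
$$O\big(1+\omega(T)/q_j+\omega(T')/q_{j+1}\big).$$
An integer $i$ can be coded in $O(\log(2+|i|))$ bits. So the whole code takes $O(1+\log(1/\tau)+S)$ bits.

Suppose that $F$ and $F'$ have the same code. By (a), each point of $D$ lies in a listed slab that is not rough, and there $|F-F'|\le3q_j$. Hence
$$\int_D(F-F')^2\le\sum_{T\text{ listed}}9q_j^2|T|\lesssim\tau^2(1+S).$$
It remains to prove that $S\lesssim\tau^{-\gamma}$.

(5) *Counting.* Let $\sigma_u$ be the image of Lebesgue measure under $s\mapsto\varphi_s(u)$. Its mass is at most one. Let $I$ range over the intervals $[i\delta_j,(i+1)\delta_j)$. By (b), for each slab $T$ over $Q$ and each $u\in Q$, some $I$ within $c\delta_j$ of the leaf of $T$ has $\sigma_u(I)\ge\omega(T)/c$. By (c), each $I$ serves at most $c$ slabs. Averaging over $u\in Q$ and summing over $Q$ gives
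$$S_j\lesssim\delta_j^{-(d-1)/2}\int\sum_{I:\ \sigma_u(I)>q_j/c}\{\sigma_u(I)/q_j\}^{1/2}\,du. \tag{4.4}$$
The inner sum is $O(1/q_j)$. By the Cauchy–Schwarz inequality it is also $O((\delta_jq_j)^{-1/2})$. Therefore
$$S_j\lesssim\min\big\{\tau^{-1}\delta_j^{(3-d)/4},\ \tau^{-1/2}\delta_j^{-(3d-1)/8}\big\}.$$

For $d\le2$, the first bound decreases geometrically in $j$ and the second increases. They cross at $\delta_j=\tau^{4/(d+5)}$, so $S\lesssim\tau^{-2(d+1)/(d+5)}$.

For $d\ge4$, sum the first bound over $\delta_j>\tau^{4/(d+1)}$, which is the range where $q_j<1$. This gives $S\lesssim\tau^{-2(d-1)/(d+1)}$.

For $d=3$ we have $q_j=\tau/\delta_j$. Put $x_j(u,v)=\delta_j\sigma_u(I)$, where $I$ is the interval of generation $j$ containing $v$. Then (4.4) gives
$$S\lesssim\iint\sum_j(\tau x_j)^{-1/2}\,1\{x_j>\tau/c\}\,\sigma_u(dv)\,du .$$
The intervals containing $v$ are nested, so $x_{j+1}\le x_j/4$. The sum over $j$ is thus dominated by a geometric series and is $O(1/\tau)$. Hence $S\lesssim1/\tau$. ∎

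*Proof of Theorem 9.* The norms $\|\cdot\|$ and $\|\cdot\|_2$ are equivalent. After rescaling, Lemma 15 gives the bound on $N(\varepsilon)$. Together with Lemma 13(2) and the choice $\tau=1/a$, it gives $C(a)\lesssim a^\gamma$. Convexity of upper level sets is preserved under pointwise lower limits, so $\mathcal U_M$ is closed and hence compact.

For the lower bound we remove caps from balls, as in the classical constructions for convex sets. Let $\delta$ be small and $1\le k\le1/(2\delta)$. In each of the concentric balls of radius $1-i\delta$, $0\le i<k$, choose $\asymp\delta^{-(d-1)/2}$ disjoint caps of height $\delta$. There are $n\asymp k\delta^{-(d-1)/2}$ caps in all, each of volume $\asymp\delta^{(d+1)/2}$.

Removing any subset of the caps leaves $k$ nested convex sets. The average $g$ of their indicators is unimodal and equals one on $B/2$. So $g/\|g\|\in\mathcal U_M$ for $M$ large enough.

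By the Varshamov–Gilbert bound, there are $\lceil e^{n/8}\rceil$ such functions with mutual squared distances $\gtrsim nk^{-2}\delta^{(d+1)/2}$. Normalization preserves this separation up to a constant. Indeed, the difference of two normalized functions on $B/2$ is the difference of their normalizing factors, so it controls that difference.

For large $n$, Lemma 13(3) now gives $C(a)\gtrsim n$ whenever $a\ge ck\delta^{-(d+1)/4}$. The choices $k=\lfloor1/(2\delta)\rfloor$ and, for $d\ge2$, $k=1$ yield the two exponents in $\gamma$.

Statements (1) and (2) follow from (4.2). Statement (3) follows from (2.3), since $C(a)/a\asymp a^{(d-3)/(d+1)}$ for $d\ge4$. ∎

### 4.5. Automatic kernel selection

*Proof of Proposition 10.* The function $2/[q(2-\log q)^2]$ decreases on $(0,1]$ and integrates to one. So the new field has expectation at most one at null sites, and the proof of Theorem 4 applies.

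Fix $\eta>0$. By Dudley's entropy bound, $H$ splits into $N_\eta$ pieces on each of which $\mathrm E\max Z(h^r)\le\eta$, for all $r$. Let $X$ be the observed maximum at $t$. The Borell–TIS inequality gives
$$q(t)\le N_\eta\exp\{-(X-\eta)_+^2/2\};$$
see Adler and Taylor (2007) for both inequalities. Hence, for $\lambda'=\lambda+o(\sqrt\lambda)$ and large $\lambda$, the inequality $X\ge\sqrt{2\lambda}+2\eta$ implies $\log\Lambda(t)\ge\lambda'$.

At a peak with amplitude $a$ and shape $h$, we have $X\ge Y_t(h^r)$. This is normal with mean at least $a(1-\epsilon_r)$ and variance tending to one. So Lemma 14(2) holds with $\Phi(a-\sqrt{2\lambda}-2\eta)$ in place of $\Psi(a)$. Repeat the proof of Theorem 5 and let $\eta\to0$. ∎

*Proof of Theorem 11.* The converse is the proof of Theorem 6 with $G$ in place of $\pi_a$.

To construct the detector, choose $\varepsilon=o((\log m)^{-1/4})$ and an $\varepsilon$-net in $H$ of size $N=m^{o(1)}$. The entropy assumption makes this possible. Form a dictionary consisting of the field $\Lambda$ of Algorithm 3 and all fields $\Lambda_{\sqrt n\pi}$, where $1\le n\le4\log m$ and $\pi$ is a prior on the net with weights proportional to integers in $\{0,\dots,N\}$. Its size $D$ satisfies $\log D=m^{o(1)}$. Put
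$$k_0=\alpha^{-1}\log(2D/\alpha^2),\qquad u_k=e^2m/(\alpha k).$$
Apply step (2) to each field. Find the largest $k\ge k_0$ for which some field has $k$ candidates of height at least $u_k$, and report those $k$ candidates. If there is no such $k$, report nothing.

Candidates have disjoint windows. At null sites with disjoint windows, the values of a field are independent with mean one. Fix a field and $k$, and let $i=\lceil\alpha k\rceil$. The probability that some $i$ such sites all reach $u_k$ is at most
$$\binom mi u_k^{-i}\le\Big(\frac{em}{iu_k}\Big)^i\le e^{-\alpha k}.$$
Summing over fields and over $k\ge k_0$ gives $\mathrm P(\mathrm{FDP}\ge\alpha)\le\alpha$. Thus $\mathrm{FDR}\le2\alpha$.

We next show that, for $\lambda'=\lambda+o(\sqrt\lambda)$, some field in the dictionary satisfies
$$\frac1J\sum_j\mathrm P(\text{its value at }t_j\text{ is at least }e^{\lambda'})\ge\Psi_G(a)-o(1). \tag{4.5}$$
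This is trivial if $a<\sqrt\lambda$. It follows from Lemma 14(2) if $a>2\sqrt\lambda$.

Otherwise, let $G'$ be the image of $G$ under rounding to the net, and let $\pi$ have weights proportional to $\lceil NG'(\{h\})\rceil$. Then $\pi\ge G'/2$. With $\nu=\sqrt{\lfloor a^2\rfloor}\,\pi$, convexity of the divergence gives
$$\mathrm{KL}(P_{aG}\|P_\nu)\le\log2+(a\varepsilon+1)^2/2=o(\sqrt\lambda).$$
Under $P_{aG}$, the positive part of $\log(\Lambda_{aG}/\Lambda_\nu)$ has mean at most this divergence plus one. It is therefore $o(\sqrt\lambda)$ in probability. For the field $\Lambda_\nu$, the left side of (4.5) equals $P_{aG}(\log\Lambda_\nu\ge\lambda')$, so (4.5) follows from Lemma 14(1).

Define $E_j$ and $N^*$ for this field as in the proof of Theorem 5, with $u=e^2m\lambda/(\alpha J)$. Then $\mathrm EN^*/J\ge\Psi_G(a)-o(1)$. For large $m$ we have $J/\lambda\ge k_0$. So $k=N^*$ is an admissible choice whenever $N^*\ge J/\lambda$, and in all cases $R\ge N^*-J/\lambda$.

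With probability at least $1-\alpha$, at least $(1-\alpha)R$ of the reported points are nonnull, and they detect distinct peaks. Hence
$$\mathrm{Power}\ge\mathrm EN^*/J-1/\lambda-2\alpha\ge\Psi_G(a)-o(1).\qquad∎$$
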